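# Optimal polarization squeezing from a given seed in Kerr and higher-order media

Claude

*Autonomous unpublished manuscript*

**Abstract.** A medium that conserves the photon number of each polarization squeezes a Stokes operator only when the polarization orthogonal to the pump is seeded. We determine how much squeezing a given seed can produce. Let $\nu=\bar n_h\bar n_v/(\bar n_h+\bar n_v)$ be large. The lowest noise from a Kerr medium is $\frac32(4\nu)^{-1/3}$ of shot noise. Susceptibilities up to $\chi^{(2k+1)}$ lower it to an explicit constant times $\nu^{-k/(2k+1)}$. The optimum over all number-conserving media is $\sqrt{\ln\nu/\nu}$, for which we also find two correction terms. For $N$ photons shared equally between the modes, the optimal metrological squeezing parameter is $2\ln N/N$, compared with order $N^{-2/3}$ for Kerr twisting. Each law is proved by an explicit medium and a matching lower bound.

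## I. Introduction

Squeezed light improves optical measurements and is a basic resource of continuous-variable quantum information [1]. Polarization squeezing is a convenient form of it, because the bright component of the beam acts as its own local oscillator [2].

A Kerr medium produces such states through self- and cross-phase modulation [3,4]. Lima, Marques, Martinelli and Cruz [5] measured $5.2$ dB of polarization squeezing in rubidium vapor and studied its dependence on an orthogonally polarized seed. Their model, taken from Ref. [4], predicts a noise reduction proportional to the seed photon number. This first-order law shows that a seed is needed in the model, but it cannot give the best squeezing that a seed allows.

For the Kerr interaction, the limit is set by the bending of the state into a crescent [6]. The single-mode expansion of Bajer, Miranowicz and Tanaś [7] gives a minimum variance of order $\bar n^{-1/3}$. In the equivalent spin problem, Kitagawa and Ueda [8] found $N^{-2/3}$ for equal populations, and Jin, Liu and Liu [9] found $N^{-1/3}$ for unequal ones. Higher-order nonlinearities have been treated semiclassically and at short times [10,11]. Pulse sequences improve the Kerr exponents [12], but they do so by transferring population between the modes.

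In this paper we show that these exponents can be improved in a single pass with no population transfer, and we find the limit of the improvement. We optimize over all media of a given nonlinear order, and also over all number-conserving media, including noisy ones. To our knowledge, only the lowest-order case was known. The work is theoretical and does not claim a new measured squeezing level.

Section II defines the model. Section III reduces it exactly to a variational problem for one real function, which is solved in Sec. IV. Section V gives the conclusions and their scope.

## II. Background

### A. Squeezing and Variance

The Stokes operators of two polarization modes are

$$
\hat S_1=\hat n_h-\hat n_v,\qquad \hat S_2+i\hat S_3=2\hat a_h^\dagger\hat a_v .
$$

The input is a coherent state with $m=\bar n_h$ pump photons and $n=\bar n_v$ seed photons, where $0<n\le m$. We write

$$
N=m+n,\qquad \nu=\frac{mn}{N},\qquad \epsilon=\nu^{-1/2},\qquad P=\frac{m-n}{N}.
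$$

For a bright pump, $\nu\simeq n$ and $P\simeq1$.

The noise relative to shot noise is

$$
\mathcal S=\frac1N\min_\phi \operatorname{Var}(\hat S_2\cos\phi+\hat S_3\sin\phi). \tag{1}
$$

Reference [5] divides by $|\langle\hat S_1\rangle|$ instead of $N$, which gives $\mathcal S/P$. We also use the Wineland parameter [13],

$$
\xi^2=NV_\perp/|\langle\hat{\mathbf S}\rangle|^2 ,
$$

where $V_\perp$ is the smallest variance of a Stokes component perpendicular to $\langle\hat{\mathbf S}\rangle$.

### B. Polarization Squeezing

We call a medium *conserving* if it leaves each two-mode Fock state unchanged. Including the environment, it acts as

$$
|h,v\rangle\longmapsto|h,v\rangle\otimes e_{h,v}, \tag{2}
$$

with arbitrary unit vectors $e_{h,v}$. This allows any intensity-dependent phase shift and any phase noise. A unitary medium has $e_{h,v}=e^{if(h,v)}$.

The Kerr model of Refs. [4,5], with the interaction time absorbed in the coefficients, is

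$$
f=-\tfrac12\gamma_h h(h-1)-\tfrac12\gamma_v v(v-1)-\gamma hv .
$$

To first order it gives

$$
\mathcal S\simeq1-2|\gamma_h-\gamma_v|\,\nu . \tag{3}
$$

Phase modulation by susceptibilities up to $\chi^{(2k+1)}$ corresponds to a polynomial $f$ of degree at most $k+1$. Let $\mathcal S_k$ be the infimum of $\mathcal S$ over these polynomials, so that $\mathcal S_1$ is the optimum of the Kerr model. Let $\mathcal S_\infty$ and $\xi^2_\infty$ be the infima over all conserving media.

The input phases and the angle $\phi$ can be absorbed in $e_{h,v}$. We therefore take positive input amplitudes and $\phi=0$.

## III. Method

Unless stated otherwise, limits refer to $\nu\to\infty$ and are uniform in $P$. Constants may depend on $k$.

### A. Photon Statistics

Let $h$ and $v$ be independent Poisson variables with means $m$ and $n$. We denote their joint distribution by $p$ and the average by $E$, and set $\|g\|^2=E|g|^2$. Put $X=h/m$ and $Y=v/n$, and define $x,y,w$ by

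$$
X+Y=2+\epsilon x,\qquad X-Y=\epsilon y,\qquad h-v=PN+\sqrt N\,w .
$$

We call an affine function of $(h,v)$ *standard* if it has mean zero and variance one. The variables $x,y,w$ are standard, with $E[xy]=-P$ and $E[xw]=0$.

Every standard variable has the form $u=a(h-m)/\sqrt m+b(v-n)/\sqrt n$ with $a^2+b^2=1$. Adding, removing or transferring one photon changes it by at most $\epsilon$. Its cumulants obey $|\kappa_j|\le\epsilon^{j-2}$ for $j\ge3$.

The joint moments of $(x,w)$ therefore converge to those of two independent unit Gaussians. On polynomials in $(x,w)$ of bounded degree, $\|\cdot\|$ is then uniformly equivalent to the largest coefficient. The same holds for the standard deviation when the constant coefficient is zero.

We need one published tail estimate [14]. If $u$ has mean zero, variance one and $|\kappa_j|\le j!\,\epsilon^{j-2}$ for $j\ge3$, then $\Pr(u>t)/\Pr(Z>t)\to1$ uniformly for $0\le t\le\epsilon^{-1/4}$. Here $Z$ is a unit Gaussian.

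For larger $t$ we use Markov's inequality with $Ee^{\mu u}\le e^{\mu^2}$ at $\mu=\epsilon^{-1/4}/2$. Integrating the tails gives, for standard $u$ and uniformly in $0\le z\le\ln\nu$,

$$
E(u-z)_+^2=(1+o(1))\,G(z),\qquad G(z)=E(Z-z)_+^2 , \tag{4}
$$

where $a_+=\max(a,0)$. For large $z$,

$$
G(z)\sim\sqrt{2/\pi}\,z^{-3}e^{-z^2/2},\qquad -G'(z)\sim zG(z). \tag{5}
$$

For a function $g(h,v)$, write $g_h^\pm=g(h\pm1,v)$ and $g_v^\pm=g(h,v\pm1)$, and define

$$
Mg=Xg_h^-+Yg_v^-,\qquad Dg=Xg_h^--Yg_v^-,\qquad \nabla g=g_h^+-g_v^+ .
$$

Terms with a negative photon number have zero coefficient. The Chen–Stein identity $E[Xg_h^-]=Eg$ [15] and its analogue for $v$ give

$$
E[F\,Mg]=E[(F_h^++F_v^+)\,g],\qquad E[F\,Dg]=E[g\,\nabla F]. \tag{6}
$$

Direct substitution shows that $\nabla Dg=\epsilon^2g+D\nabla g$. Using Eq. (6) twice, we obtain

$$
\nu\|Dg\|^2=\|g\|^2+\nu\|\nabla g\|^2 . \tag{7}
$$

We will also use the pointwise bound

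$$
|Mg-2g|\le\epsilon|xg|+X|g_h^--g|+Y|g_v^--g| . \tag{8}
$$

### B. Exact Noise Formula

To treat $\mathcal S$ and $\xi^2$ together, consider the Stokes component $(\hat S_2-\tau\hat S_1)/\rho$, with $\rho=\sqrt{1+\tau^2}$. Equation (1) corresponds to $\tau=0$.

For a real function $\theta(h,v)$, define

$$
c=\cos\theta,\quad s=\sin\theta,\quad \sigma=Ec,\quad T=\sigma+\tfrac12\epsilon\tau w,\quad r=\frac{Mc-2T}{\epsilon},
$$

and

$$
\mathcal F=\|r\|^2+\|s\|^2+\nu\|\nabla s\|^2 . \tag{9}
$$

**Lemma 1.** *For a conserving medium, choose $\theta\in[0,\pi]$ with $c=\operatorname{Re}\langle e_{h+1,v}|e_{h,v+1}\rangle$. Then*

$$
\langle\hat S_2\rangle=2\sqrt{mn}\,\sigma,\qquad \operatorname{Var}(\hat S_2-\tau\hat S_1)\ge N\mathcal F .
$$

*For a unitary medium and the choice $\theta=\nabla f$, both relations are equalities. Every $\theta$ equals $\nabla f$ for some $f$, and polynomials $\theta$ of degree at most $k$ correspond to polynomials $f$ of degree at most $k+1$.*

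*Proof.* The output state is $\sum\sqrt{p(h,v)}\,|h,v\rangle\otimes e_{h,v}$. Apply $\hat S_2-2\sqrt{mn}\,T(\hat n_h,\hat n_v)$ to it. By the ratios of neighboring Poisson weights, the coefficient of $|h,v\rangle$ becomes $\sqrt{mn\,p}\;W$, where

$$
W=Xe_{h-1,v+1}+Ye_{h+1,v-1}-2Te_{h,v}.
$$

Regard the environment as a real Hilbert space. The component of $W$ along $e_{h,v}$ is $Mc-2T$, whose mean vanishes by Eq. (6). This gives $\langle\hat S_2\rangle$ and shows that the variance equals $mn\|W\|^2$.

The perpendicular part of $W$ is a sum of two vectors of lengths $Xs_h^-$ and $Ys_v^-$. Its length is therefore at least $|Ds|$, and Eq. (7) gives the inequality. For a unitary medium, $e^{-if}W=Mc-2T-iDs$, which gives equality.

Finally, $f(h,v)=\sum_{j=0}^{h-1}\theta(j,h+v-1-j)$ satisfies $\nabla f=\theta$. This sum raises the degree of a polynomial by at most one, while $\nabla$ lowers it. ∎

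Phase noise therefore never improves the optimal variance, and it remains to minimize Eq. (9).

### C. Two Bounds

Replacing $e_{h,v}$ by $(-1)^he_{h,v}$ and $\tau$ by $-\tau$ if necessary, we may assume $\sigma\ge0$. Define $z\ge0$ and $d\in[0,2]$ by

$$
1-\sigma=\tfrac12\epsilon\rho z,\qquad d=1-c .
$$

Then $Er=0$ and

$$
r=x-\tau w+\rho z-Md/\epsilon . \tag{10}
$$

**Lemma 2.** *Let $\nu\ge1$ and let $u$ be the standard variable $(\tau w-x)/\rho$. For every $\theta$ with $\sigma\ge0$,*

$$
\|r\|^2\ge\rho^2E(u-z)_+^2, \tag{11}
$$

$$
\mathcal F\ge1-\sigma^2-O(\epsilon\rho). \tag{12}
$$

*Proof.* Since $Md\ge0$, Eq. (10) gives $-r\ge\rho(u-z)$, which proves Eq. (11).

For Eq. (12) we may assume $\mathcal F\le1$. Set

$$
U_\pm=Xe^{-i\theta_h^-}\pm Ye^{i\theta_v^-},\qquad W=U_+-2T,
$$

so that $\|W\|=\epsilon\sqrt{\mathcal F}\le\epsilon$. We have

$$
X^2-Y^2=\operatorname{Re}(U_+\overline{U_-})=2T\,Dc+\operatorname{Re}(W\overline{U_-}).
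$$

Multiply by $y$ and average. The left side gives $2\epsilon+O(\epsilon^2)$. By Eq. (6) and $\nabla y=\epsilon$, the first term on the right gives $2E[c\nabla(Ty)]=2\epsilon\sigma^2+O(\epsilon^2\rho)$. The Cauchy–Schwarz inequality then yields

$$
2(1-\sigma^2)-O(\epsilon\rho)\le\sqrt{\mathcal F}\,\|yU_-\|\le\mathcal F+\tfrac14\|yU_-\|^2 .
$$

By the parallelogram law,

$$
|U_-|^2=2X^2+2Y^2-|W+2T|^2\le2X^2+2Y^2-4\sigma^2+4|W+\epsilon\tau w| .
$$

Hence $\|yU_-\|^2\le4(1-\sigma^2)+O(\epsilon\rho)$, and Eq. (12) follows. ∎

The two bounds compete. A phase shift can cancel an intensity fluctuation only if $\cos\theta$ has room to increase, and $z$ measures this room in standard deviations. Equation (11) is the noise from fluctuations that exceed it. Equation (12) is the phase-quadrature noise admitted by providing it.

## IV. Results

We begin with the best squeezing available from any conserving medium.

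**Theorem 1.**

$$
\mathcal S_\infty=\nu^{-1/2}\left[\ln\nu-2\ln\ln\nu+2+\ln\frac2\pi+\frac{P^2}{2}+o(1)\right]^{1/2}. \tag{13}
$$

*Proof.* Set $\tau=0$ and let $z_*$ minimize $\epsilon z+G(z)$. Then $-G'(z_*)=\epsilon$, and Eq. (5) gives

$$
z_*^2=\ln\nu-2\ln\ln\nu+\ln(2/\pi)+o(1),\qquad G(z_*)\sim\epsilon/z_* .
$$

Equation (13) is thus equivalent to

$$
\mathcal S_\infty=\epsilon z_*+\left(1+\tfrac14P^2+o(1)\right)\epsilon/z_* . \tag{14}
$$

*Construction.* Choose $\theta\in[0,\pi/2]$ with

$$
\cos\theta=1-\tfrac12\epsilon t,\qquad t=z_*^{-2}+\min\{(x+z_*)_+,\,3z_*\}. \tag{15}
$$

We bound the three terms of Eq. (9). Equation (8) gives $\|Mt/2-t\|=O(\epsilon z_*)$. Up to a constant, $x-t$ equals $(x-2z_*)_+-(-x-z_*)_+$. By Eqs. (10) and (4),

$$
\|r\|^2=\operatorname{Var}(x-Mt/2)\le(1+o(1))\,\epsilon/z_* .
$$

Next, $s^2\le\epsilon t$ and $Et\le z_*+z_*^{-2}+E(-x-z_*)_+$, so

$$
\|s\|^2\le\epsilon z_*+o(\epsilon/z_*).
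$$

Finally, $(ds/dt)^2\le\epsilon/(4t)$ and $|\nabla t|\le|\nabla x|=P\epsilon$. Splitting the average at $x=-\sqrt{z_*}$ gives

$$
\nu\|\nabla s\|^2\le\frac{P^2\epsilon}{4}\left[\frac1{z_*-\sqrt{z_*}-\epsilon}+z_*^2\Pr(x<-\sqrt{z_*})\right]=\frac{(P^2+o(1))\,\epsilon}{4z_*}.
$$

The sum is the right side of Eq. (14).

*Lower bound.* It suffices to consider $\mathcal F\le\epsilon(z_*+1)$. Since $1-\sigma^2=\epsilon z(1-\epsilon z/4)$ and $\epsilon z\le2$, Eq. (12) gives first $z=O(z_*)$ and then $z\le z_*+O(1)$. Equations (11), (4) and (5) give $z\ge(1-o(1))z_*$. Hence $z\sim z_*$.

By Eq. (10), $Md=\epsilon(x+z-r)$ with $\|r\|\to0$. Because $d\ge0$,

$$
\|Md\|^2\ge\|Xd_h^-\|^2+\|Yd_v^-\|^2\ge E[(X+Y)d^2].
$$

Chebyshev's inequality gives $\Pr(X+Y<1)\le\epsilon^2$, so $\|d\|^2=O(\epsilon^2z^2)$. Using $s^2=2d-d^2$, we find

$$
\|s\|^2=\epsilon z+O(\epsilon^2z^2). \tag{16}
$$

For any standard $u$, splitting at $|u|=\epsilon^{-1/2}$ gives

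$$
E[|u|d^2]\le\epsilon^{-1/2}\|d\|^2+4\epsilon^{3/2}Eu^4=o(\epsilon).
$$

Equation (6) also gives $E[u\,Md]=2E[ud]+O(\epsilon^2z)$. Therefore $E[us^2]=\epsilon E[ux]+o(\epsilon)$. Taking $u=y$ and $u=x$, and using Eq. (6) again,

$$
E\nabla(s^2)=\epsilon E[ys^2]=-\epsilon^2(P+o(1)),
$$

$$
\|s_h^++s_v^+\|^2\le2E[(2+\epsilon x)s^2]=(4+o(1))\,\epsilon z .
$$

Since $\nabla(s^2)=(s_h^++s_v^+)\nabla s$, the Cauchy–Schwarz inequality gives

$$
\nu\|\nabla s\|^2\ge(P^2-o(1))\,\epsilon/(4z_*). \tag{17}
$$

By Eqs. (11) and (16), the other two terms of $\mathcal F$ sum to at least $\epsilon z+(1-\eta)G(z)-o(\epsilon/z_*)$, for some $\eta\to0$. The minimizer $z'$ of $\epsilon z+(1-\eta)G(z)$ satisfies $-G'(z')\sim\epsilon$, so $G(z')\sim\epsilon/z_*$. The minimum is therefore at least

$$
\epsilon z_*+G(z_*)-\eta G(z')=\epsilon z_*+(1-o(1))\,\epsilon/z_* .
$$

Adding Eq. (17) proves Eq. (14). ∎

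For a bright pump, the medium (15) has a simple approximate form over the populated photon numbers. It is a threshold nonlinearity,

$$
f\simeq-\frac{2}{3\sqrt n}(v-v_0)_+^{3/2},\qquad v_0=n-z_*\sqrt n .
$$

### A. Order of the Nonlinearity

A polynomial cannot reproduce this threshold, but each added order improves the exponent.

**Theorem 2.** *For fixed $k\ge1$, put $b_k=-2\binom{1/2}{k+1}$ and $B_k=(k+1)!\,b_k^2$. Then*

$$
\mathcal S_k\sim\left(1+\frac1{2k}\right)(2kB_k)^{1/(2k+1)}\,\nu^{-k/(2k+1)} . \tag{18}
$$

| Highest susceptibility | Optimal $\mathcal S$ |
|---|---|
| $\chi^{(3)}$ | $\frac32(1/4)^{1/3}\,\nu^{-1/3}$ |
| $\chi^{(5)}$ | $\frac54(3/8)^{1/5}\,\nu^{-2/5}$ |
| $\chi^{(7)}$ | $\frac76(225/256)^{1/7}\,\nu^{-3/7}$ |
| unrestricted | $\sqrt{\ln\nu}\;\nu^{-1/2}$ |

The first row provides a check. Reference [7] finds the single-mode variance $1/(4R^2)+2R^4/n$ at nonlinear phase $R$, and its minimum is $\frac32(4n)^{-1/3}$.

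The lower bound must also cover large coefficients, for which the phase wraps around many times. Let $|a|_{\mathbb T}$ denote the distance from $a$ to $2\pi\mathbb Z$.

**Lemma 3.** *Let $\theta$ be a polynomial of degree at most $k$ with $E(1-\cos\theta)=O(\delta^2)$, where $\delta\to0$. On the integer lattice, $\theta$ agrees modulo $2\pi$ with a polynomial in $(x,w)$ of degree at most $k$ whose coefficients are $O(\delta)$.*

*Proof.* Let $\Lambda$ be the lattice box $|h-m|\le\sqrt m$, $|v-n|\le\sqrt n$. By Stirling's formula, $p\ge\text{const}/|\Lambda|$ there. The uniform average of $|\theta|_{\mathbb T}$ over $\Lambda$ is thus $O(\delta)$.

Let $j\ge1$ be the degree of $\theta$. Up to lower-degree terms,

$$
\theta=\sum_{i=0}^ja_i\binom{h-\lfloor m\rfloor}{i}\binom{v-\lfloor n\rfloor}{j-i}.
$$

Take $i$ forward differences in $h$ and $j-i$ in $v$, with integer steps $1\le t_l\le K_l$. Here $K_l=\lfloor\sqrt m/k\rfloor$ for steps in $h$ and $K_l=\lfloor\sqrt n/k\rfloor$ for steps in $v$. The result is the constant $a_it_1\cdots t_j$.

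If the base point lies in the quarter of $\Lambda$ with $h\le m$ and $v\le n$, all $2^j$ evaluation points lie in $\Lambda$. Averaging over these base points gives $|a_it_1\cdots t_j|_{\mathbb T}=O(\delta)$ for every allowed choice of steps.

If $|at|_{\mathbb T}<\pi/2$ for $t=1,\dots,K$, induction on $t$ shows that $|aK|_{\mathbb T}=K|a|_{\mathbb T}$. Applying this to each step in turn gives $|a_i|_{\mathbb T}=O(\delta/(K_1\cdots K_j))$.

The binomials are integer valued, so we may reduce $a_i$ modulo $2\pi$. The displayed terms then have coefficients $O(\delta)$ in $(x,w)$ and are $O(\delta)$ on $\Lambda$. Subtract them and repeat. The final constant is $O(\delta)$ modulo $2\pi$. ∎

*Proof of Theorem 2.* We first evaluate the noise for

$$
\theta=\pm\sqrt{\epsilon\zeta}\;q(x,w),\qquad \zeta\to\infty,\qquad\epsilon\zeta\to0,
$$

where $q$ has degree at most $k$, constant term $1$, and other coefficients $O(1/\zeta)$.

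In this case $\|s\|^2\sim\epsilon\zeta$ and $\nu\|\nabla s\|^2=O(\epsilon/\zeta)$. Equation (8) gives $\|Md-2d\|=O(\epsilon^2\zeta)$. The derivative of $2d-\theta^2$ with respect to $\theta$ has modulus at most $|\theta|^3/3$, so $2d-\theta^2$ has standard deviation $O(\epsilon^2\zeta)$. By Eq. (10), $\|r\|$ equals the standard deviation of $\zeta q^2-x$ up to $O(\epsilon\zeta)$. Thus

$$
\mathcal F=(1+o(1))\left[\epsilon\zeta+\operatorname{Var}(\zeta q^2-x)\right]. \tag{19}
$$

We also need an algebraic fact. Let $g$ be a polynomial with no constant term and with coefficients bounded by $\beta\le1$. The binomial series gives, coefficient by coefficient through degree $2k$,

$$
\sqrt{1+\frac{x+g}{\zeta}}=\sqrt{1+\frac x\zeta}+\frac g{2\zeta}+O(\beta/\zeta^2). \tag{20}
$$

*Construction.* Take $g=b_k\zeta^{-k}[\mathrm{He}_{k+1}(x)-\mathrm{He}_{k+1}(0)]$, where $\mathrm{He}_j$ is the monic Hermite polynomial for the unit Gaussian. Let $q$ be the series (20) truncated at degree $k$.

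By the choice of $b_k$, the omitted coefficients of degrees $k+1$ to $2k$ are $O(\zeta^{-k-2})$. Hence $\zeta q^2-x=\zeta+g+O(\zeta^{-k-1})$ coefficientwise, and

$$
\mathcal F\sim\epsilon\zeta+B_k\zeta^{-2k}. \tag{21}
$$

The right side is smallest at $\zeta=(2kB_k/\epsilon)^{1/(2k+1)}$, where it equals the value in Eq. (18).

*Lower bound.* Put $\delta^2=\epsilon^{2k/(2k+1)}$. It suffices to consider polynomials with $\sigma\ge0$ and $\mathcal F=O(\delta^2)$. Lemma 2 gives $z\to\infty$ and $Ed=\epsilon z/2=O(\delta^2)$. By Lemma 3, we may assume that $\theta$ has coefficients $O(\delta)$.

It follows that $\|Md-\theta^2\|=O(\epsilon\delta^2+\delta^4)=o(\epsilon)$. Equation (10) then gives $\|\theta^2/\epsilon-x-z\|\to0$. By equivalence of norms,

$$
\theta^2/\epsilon=\zeta+x+g,\qquad\zeta=z+o(1),
$$

where $g$ has no constant term and its largest coefficient $\beta$ tends to zero.

So $\theta=\pm\sqrt{\epsilon\zeta}\,q$, with $q$ equal to the formal series (20), and Eq. (19) applies. Since $q$ has degree at most $k$, the terms of that series in degrees $k+1$ to $2k$ vanish. This forces

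$$
g=b_k\zeta^{-k}x^{k+1}+(\text{terms of degree}\le k)+O(\beta/\zeta+\zeta^{-k-1}).
$$

The squared distance from $x^{k+1}$ to the polynomials of degree at most $k$ tends to its Gaussian value, $(k+1)!$. Also $\beta^2=O(\operatorname{Var}g)$. Therefore $\operatorname{Var}g\ge(B_k-o(1))\zeta^{-2k}$, and $\mathcal F$ is asymptotically at least the right side of Eq. (21). ∎

### B. Seeding

For a weak seed, Eq. (9) gives a bound with no asymptotic error. Take $\tau=0$. Since $|Mc|\ge\big|D|c|\big|$, Eq. (7) gives $\|r\|^2=\nu\|Mc\|^2-4\nu\sigma^2\ge\|c\|^2-4\nu$. Every conserving medium thus obeys

$$
\mathcal S\ge1-4\nu . \tag{22}
$$

The need for a seed, seen at first order in Eq. (3), therefore holds at any order and coupling strength. The slope is optimal. The Kerr phase $\theta=\pi v$ produces a Yurke–Stoler state [16], for which Eq. (9) gives $1-4\nu e^{-4n}$.

When the seed becomes comparable to the pump, it helps to tilt the measured component toward $\hat S_1$. The next result covers the whole range of imbalance.

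**Theorem 3.** *With $L=\ln[\nu/(1+P\sqrt\nu)]$,*

$$
\xi_\infty^2\sim P\sqrt{\frac{2L}{\nu}}+\frac{L}{2\nu}. \tag{23}
$$

*In particular, $\xi^2_\infty\sim P\sqrt{\ln\nu/\nu}$ for fixed $P>0$, and $\xi_\infty^2\sim2\ln N/N$ for $P=0$.*

*Proof.* Put

$$
\lambda=e^{-L}=P\epsilon+\epsilon^2,\qquad z_0=\sqrt{2L},\qquad Q_0(z)=P\epsilon z+\tfrac14\epsilon^2z^2 .
$$

The claimed value is $Q_0(z_0)$. For large $\nu$ it lies between $\lambda z_0$ and $\lambda z_0^2$.

The component $\hat S_1$ has variance $N$ and can be ignored. After a phase shift, any other component has the form used in Sec. III B. It is perpendicular to the mean Stokes vector when

$$
\sigma\sqrt{1-P^2}=\tau P. \tag{24}
$$

Let $Q=(1-\sigma^2)/\rho^2$. Equation (24) implies $\sigma/\rho=P\sqrt{1-Q}$. Writing $1-\sigma^2=2\sigma(1-\sigma)+(1-\sigma)^2$, and using $1-\sigma^2\ge1-\sigma$, we obtain

$$
Q=P\epsilon z\sqrt{1-Q}+\tfrac14\epsilon^2z^2,\qquad \frac{\epsilon}{2\rho}\le\frac Qz . \tag{25}
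$$

*Construction.* Set $z=z_0+2$. By continuity, there is a $\tau\ge0$ for which $\sigma=1-\epsilon\rho z/2$ is nonnegative and satisfies Eq. (24).

The variable $u=(\sigma x-\tau w)/\rho$ is a standard variable times a factor at most one. Clip it to $[-z_0,z_0]$ and subtract the mean, calling the result $\tilde u$. By Eqs. (4) and (5), $\|u-\tilde u\|^2=O(\lambda)$ and, for large $\nu$, $|\tilde u|\le z-1$. Choose $\theta\in[0,\pi]$ with

$$
\cos\theta=\sigma-\tfrac12\epsilon\rho\,\tilde u . \tag{26}
$$

This is possible because the right side has modulus at most $1-\epsilon\rho/2$.

Now $Ec=\sigma$, so $\|s\|^2\le\rho^2Q$. The bounds $s^2\ge\epsilon\rho/2$ and $|\nabla c|\le\epsilon^2\rho/2$ give $\nu\|\nabla s\|^2\le\epsilon\rho/2\le\rho^2Q/z$. Also $r=\rho(u-M\tilde u/2)$, so Eq. (8) gives $\|r\|^2=O(\rho^2\lambda)$. Since $Q\le Q_0(z)$,

$$
\mathcal F/\rho^2\le(1+o(1))\,Q_0(z_0).
$$

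It remains to check the length of the mean Stokes vector. For a unitary medium,

$$
|\langle\hat{\mathbf S}\rangle|^2=N^2\left[P^2+(1-P^2)|Ee^{i\theta}|^2\right].
$$

Here $\operatorname{Var}c\le z^{-2}$, and $\arccos$ is uniformly continuous. Hence $|Ee^{i\theta}|\to1$, which proves the upper bound on $\xi_\infty^2$.

*Lower bound.* Since $|\langle\hat{\mathbf S}\rangle|\le N$, Lemma 1 gives $\xi^2\ge\mathcal F/\rho^2$ for the best perpendicular component. Suppose $\mathcal F/\rho^2\le Q_0(z_0)$.

Equations (11), (4) and (5) give $z\ge(1-o(1))z_0$. Equations (12) and (25) give $\mathcal F/\rho^2\ge(1-O(1/z))\,Q$. In particular $Q\to0$, and Eq. (25) gives $Q\ge(1-o(1))\,Q_0(z_0)$. ∎

The case $P=0$ also describes an unseeded beam in a lossless isotropic medium. Such a medium conserves the two circular photon numbers, and a linearly polarized input populates them equally. Read in the circular basis, Eq. (26) says that an optimal self-rotation angle follows a clipped arcsine of the circular photon-number difference. Replacing the linear Kerr response by this law lowers $\xi^2$ from order $N^{-2/3}$ to $2\ln N/N$.

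## V. Conclusions

We found the asymptotically optimal polarization squeezing that number-conserving media can produce from a given pump and seed. The Kerr exponent $1/3$ is the first of the sequence $k/(2k+1)$, and no conserving medium does better than Eq. (13). For balanced modes, a single pass comes within a logarithmic factor of Heisenberg scaling, and this factor cannot be removed.

The results concern two modes, as does the model of Ref. [5]. They assume that the nonlinear response can be tuned to the input intensities. For large $k$ the asymptotic regime requires many photons, since the expansion parameter is $1/\zeta\propto\nu^{-1/(4k+2)}$.

We do not explain the plateau measured in Ref. [5]. A real vapor absorbs light and can transfer photon pairs between the linear polarizations [17], and both effects lie outside Eq. (2) in that basis. Programmable photon-number-dependent phases have been demonstrated for a single superconducting cavity mode [18], which makes that platform a natural place to test the bright-pump form of Eq. (15).
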